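\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Calder\'on--Zygmund estimates without comparison problems]
{Calder\'on--Zygmund estimates for higher order systems with $p(x)$ growth: a proof without comparison problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a weak solution of a system
\begin{equation*}
 \int_\Omega \langle A(x,D^m u),D^m\phi\rangle\,dx=\int_\Omega\langle |F|^{p(x)-2}F,D^m\phi\rangle\,dx
\end{equation*}
with variable growth exponent. Habermann proved that $|F|^{p(\cdot)}\in L^q_{loc}(\Omega)$ implies $|D^m u|^{p(\cdot)}\in L^q_{loc}(\Omega)$ for $1<q<\frac n{n-2}+\delta$. We give a short, self-contained proof of this theorem and of the accompanying local estimate. It consists of one test of the system and one covering argument. No frozen problem and no preliminary higher integrability are needed, and all exponents, degenerate or not, are treated by the same computation.
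\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the integrability of the highest derivatives of solutions to elliptic systems with $p(x)$ growth.

On a bounded domain $\Omega\subset\bR^n$, $n\ge2$, let $u:\Omega\to\bR^N$ satisfy
\begin{equation}\label{system}
 \int_\Omega \langle A(x,D^m u),D^m\phi\rangle\,dx=\int_\Omega\langle |F|^{p(x)-2}F,D^m\phi\rangle\,dx
\end{equation}
for all compactly supported $\phi\in W^{m,1}(\Omega;\bR^N)$ with $|D^m\phi|^{p(\cdot)}\in L^1(\Omega)$. Here $m,N\ge1$. The field $A$ has the growth and ellipticity of $(\mu^2+|z|^2)^{(p(x)-2)/2}z$, $\mu\in[0,1]$, but no special structure. The modulus of continuity $\omega$ of the exponent satisfies
\begin{equation}\label{log}
 \lim_{r\downarrow0}\omega(r)\log\tfrac1r=0 .
\end{equation}
Habermann \cite{Hab} proved that $|D^mu|^{p(\cdot)}$ inherits local $L^q$ integrability from $|F|^{p(\cdot)}$ for $1<q<\frac n{n-2}+\delta$, where $\delta>0$ depends only on the structure of the system. We give a simpler proof of his theorem, in the same range of $q$.

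Nonlinear estimates of this kind go back to Iwaniec \cite{Iw83} and to Caffarelli and Peral \cite{CP}. For $m=1$, variable exponents were treated by Acerbi and Mingione \cite{AM05}, and systems without special structure by Kristensen and Mingione \cite{KM}. The proof in \cite{Hab} builds on the last two papers and has four parts:
\begin{enumerate}
\item higher integrability of $D^mu$, by Gehring's lemma;
\item higher differentiability for a frozen Dirichlet problem, improved by a second application of Gehring's lemma;
\item a comparison estimate, which uses bounds on the $L\log^\beta L$ scale;
\item a level set estimate for maximal functions.
\end{enumerate}
For second order problems this scheme has since been streamlined. Diening and Schwarzacher \cite{DS} simplified the handling of the variable exponent, and the exit time method of Acerbi and Mingione \cite{AM07} removes the maximal functions. Recent versions are those of Quach, Nguyen and Tran \cite{QNT} and of Lee \cite{Lee}; the latter also dispenses with the $L\log^\beta L$ bounds. All the proofs for $p(x)$ growth that we know retain the preliminary higher integrability, the regularity theory for a frozen problem, and the comparison estimate. The present proof needs none of the three. It does not aim at the unrestricted range of $q$ which the comparison method reaches for equations and for systems with special structure.

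Our strategy is the following. On a small ball we test \eqref{system} with $\eta^2(u-Ju)$, where $\eta$ is a cut-off function and $Ju$ is an average of $u$ over short segments. This produces a double integral over pairs of points $x,y$. For each pair we use the monotonicity of $A$ at the point where $|D^mu|$ is larger. The error caused by the variation of $p$ is then a function of $x$ times a function of $y$. By Young's convolution inequality such a product is integrable even though its total degree exceeds $p$, and this is why no higher integrability is required. For $f=(\mu^2+|D^mu|^2)^{p(\cdot)/2}$ and $s=\frac n{n-2}$ we obtain a truncated reverse H\"older inequality
\begin{equation*}
 \fint_{B_r}f\,\min\{f/\lambda,T\}^{s-1}\,dx\le c_0\lambda ,
\end{equation*}
where $\lambda$ is the mean over $B_{2r}$ of $f$ and of a large multiple of the datum. The level $T$ may be as large as we like if the ball is small and the multiple is large, and $c_0$ does not depend on $T$. The proof of Gehring's lemma, applied to this inequality, gives the whole range $1<q<s+\delta$ at once.

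Several ingredients are classical. The test function is an averaged second difference, as in the difference quotient method. Keeping differences away from $A$ in the cut-off terms is familiar from the subquadratic case, see \cite{AF} and \cite[Section 3]{Hab}. Section \ref{sec:gehring} adapts Gehring's argument \cite{Geh}, with the exit times of \cite{AM07} and with a distance weight known from local forms of his lemma, cf.\ \cite{Iw98}. The self-improvement of reverse H\"older inequalities was used to pass a limiting exponent in Calder\'on--Zygmund estimates by Shen \cite{Shen}. What we contribute is the direct proof of the truncated inequality for $u$ itself, and the observation that it implies the full theorem.

\section{Notations and Setting}

We regard $D^mu$ and $F$ as maps into $\bR^{\cN}$, $\cN=N\binom{n+m-1}{m}$, and write
\[
 |z|_\mu:=(\mu^2+|z|^2)^{1/2}.
\]
Fix $\mu\in[0,1]$, $0<\nu\le1\le L$, and a non decreasing function $\omega\ge0$ satisfying \eqref{log}. The exponent is subject to
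\begin{equation}\label{exponent}
 1<\gamma_1\le p(x)\le\gamma_2<\infty,\qquad |p(x)-p(y)|\le\omega(|x-y|).
\end{equation}
The field $A:\Omega\times\bR^{\cN}\to\bR^{\cN}$ is continuous in $z$, and of class $C^1$ in $z$ away from the origin. For $x,y\in\Omega$ and $z,\xi\in\bR^\cN$, $z\ne0$, we require
\begin{align}
 \langle D_zA(x,z)\xi,\xi\rangle&\ge\nu|z|_\mu^{p(x)-2}|\xi|^2,\label{ell}\\
 |A(x,z)-A(x,0)|&\le L|z|_\mu^{p(x)-1},\label{growth}\\
 |A(x,z)-A(y,z)|&\le L\,\omega(|x-y|)\bigl(|z|_\mu^{p(x)-1}+|z|_\mu^{p(y)-1}\bigr)\bigl|\log|z|_\mu^2\bigr|.\label{cont}
\end{align}

\begin{remark}
Conditions \eqref{exponent}, \eqref{ell} and \eqref{cont} are taken from \cite[Section 2]{Hab}. The setting there also includes an upper bound for $D_zA$ and the growth bound $|A(x,z)|\le L|z|_\mu^{p(x)-1}$. The latter gives \eqref{growth} with $2L$ in place of $L$. One also obtains \eqref{growth}, with $c(\gamma_1)L$, by integrating $|D_zA(x,z)|\le L|z|_\mu^{p(x)-2}$ along a ray. We use no upper bound for $D_zA$.
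\end{remark}

\begin{definition}
The space $W^{m,p(\cdot)}(\Omega;\bR^N)$ consists of all $u\in W^{m,1}(\Omega;\bR^N)$ such that $|D^ju|^{p(\cdot)}\in L^1(\Omega)$ for $0\le j\le m$. Such a map is a \emph{weak solution} if \eqref{system} holds for the test functions specified there.
\end{definition}

We shall prove the following result.

\begin{theorem}\label{main}
Assume \eqref{log} and \eqref{exponent}--\eqref{cont}. There is $\delta\equiv\delta(n,m,\gamma_1,\gamma_2,L/\nu)>0$ with the following property. If $u\in W^{m,p(\cdot)}(\Omega;\bR^N)$ is a weak solution of \eqref{system} and $|F|^{p(\cdot)}\in L^q_{loc}(\Omega)$, where
\begin{equation}\label{range}
 1<q<\frac n{n-2}+\delta\qquad(1<q<\infty\ \text{ if }n=2),
\end{equation}
then $|D^mu|^{p(\cdot)}\in L^q_{loc}(\Omega)$. Moreover, for every $M\ge0$ there is a radius $R_0>0$, depending on $n,m,\gamma_1,\gamma_2,\nu,L,q,\omega(\cdot)$ and $M$, such that
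\begin{equation}\label{estimate}
 \Bigl(\fint_{Q_R}|D^mu|^{p(x)q}\,dx\Bigr)^{1/q}
 \le c\fint_{Q_{2R}}|D^mu|^{p(x)}\,dx+c\Bigl(\fint_{Q_{2R}}|F|^{p(x)q}\,dx+1\Bigr)^{1/q}
\end{equation}
whenever $Q_{2R}\Subset\Omega$, $R\le R_0$ and $\int_{Q_{2R}}\bigl(|D^mu|^{p(x)}+|F|^{p(x)}\bigr)dx\le M$. Here $c\equiv c(n,m,\gamma_1,\gamma_2,\nu,L,q)$.
\end{theorem}

\begin{remark}
The estimate in \cite{Hab} is stated for $Q_{4R}\Subset\Omega'\Subset\Omega$. Its right hand side has means over $Q_{4R}$ and an additional factor $K^\varepsilon$, where $0<\varepsilon<q-1$ and
\[
 K=1+\int_{Q_{4R}}\bigl(|D^mu|^{p(x)}+|F|^{p(x)(1+\varepsilon)}\bigr)dx\ge1 .
\]
It follows from \eqref{estimate}, with the dependencies stated there, by taking $R_0\le\frac14$ and
$M=\||D^mu|^{p(\cdot)}\|_{L^1(\Omega)}+\||F|^{p(\cdot)}\|_{L^q(\Omega')}$.
For second order problems, estimates without the factor $K^\varepsilon$ are known, see for instance \cite{Lee}.
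\end{remark}

\subsubsection*{Remarks on the notation}
$B_r$ is an open ball of radius $r$ and $Q_R$ is an open cube of side $2R$. Balls or cubes in the same formula are concentric unless centres are shown, and $kB$ is the $k$-fold concentric enlargement of $B$. The symbol $\fint$ denotes a mean value. Constants without an index may change from line to line.

Besides H\"older's inequality and Lebesgue's differentiation theorem, we use four textbook facts.
\begin{itemize}
\item \emph{Vitali's lemma.} A family of balls with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.
\item \emph{Young's inequality.} $\|k*w\|_{L^{t_3}}\le\|k\|_{L^{t_1}}\|w\|_{L^{t_2}}$ if $t_i\ge1$ and $1+\frac1{t_3}=\frac1{t_1}+\frac1{t_2}$.
\item \emph{Poincar\'e's inequality.} $\|w\|_{L^t(B_2)}\le c(n)\|Dw\|_{L^t(B_2)}$ if $1\le t<\infty$ and $w$ has mean zero. The constant does not depend on the number of components of $w$.
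\item \emph{Sobolev's inequality.} $\|w\|_{L^{2s}(B_1)}\le c(n,s)\|w\|_{W^{1,2}(B_1)}$, where $s=\frac n{n-2}$ if $n\ge3$, and $1<s<\infty$ if $n=2$.
\end{itemize}

\section{A Gehring lemma with truncation}\label{sec:gehring}

The next lemma contains the only covering argument of the paper.

\begin{lemma}\label{gehring}
Let $s>1$ and $c_0\ge1$. There is $\delta\equiv\delta(n,s,c_0)>0$, and for each $q\in(1,s+\delta)$ there are $T,c>1$ depending only on $n,s,c_0,q$, such that the following holds. Let $0\le f\in L^1(Q_{2R})$ and $1\le g\in L^q(Q_{2R})$. Suppose that every ball $B_{2r}\Subset Q_{2R}$, with arbitrary centre, satisfies
\begin{equation}\label{RH}
 \fint_{B_r}f\min\{f/\lambda,T\}^{s-1}dx\le c_0\lambda,\qquad\text{where }\ \lambda=\fint_{B_{2r}}\max\{f,g\}\,dx .
\end{equation}
Then
\begin{equation}\label{gehring-est}
 \Bigl(\fint_{Q_R}f^q\,dx\Bigr)^{1/q}\le c\fint_{Q_{2R}}f\,dx+c\Bigl(\fint_{Q_{2R}}g^q\,dx\Bigr)^{1/q}.
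\end{equation}
\end{lemma}

\begin{proof}
Note that the inequality in \eqref{RH} remains true when $\lambda$ is increased. Put $Q=Q_{2R}$, $\Phi=\max\{f,g\}$ and $d(x)=\dist(x,\partial Q)$. A tilde denotes multiplication by $d^n$, so that $\tilde f=d^nf$. Set
\[
 H_f(t)=\int_{\{\tilde f>t\}}\tilde f\,dx,\qquad H_g(t)=\int_{\{\tilde g>t\}}\tilde g\,dx,\qquad
 t_0=\frac{20^n}{|B_1|}\int_Q\Phi\,dx,\qquad\theta=2^{-n-1}.
\]

\noindent{\bf Covering a level set.}
Let $t>t_0$, let $x$ be a Lebesgue point of $\Phi$ with $\tilde f(x)>t$, and put $\lambda_x=t/d(x)^n$. The mean of $\Phi$ over $B_r(x)$ exceeds $\lambda_x$ for small $r$, and is less than $\lambda_x$ for $d(x)/20\le r\le d(x)$. Hence there is a largest ball $B$ centred at $x$, of radius less than $d(x)/20$, on which the mean equals $\lambda_x$. Then $\fint_{10B}\Phi\le\lambda_x$, and $d(x)/2\le d\le2d(x)$ on $10B$. We apply \eqref{RH} on $5B$, with $\lambda$ increased to $\lambda_x$, and get
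\[
 \int_{5B}\tilde f\min\{\tilde f/t,T\}^{s-1}dy\le2^{ns}d(x)^n\,c_0\lambda_x|5B|=2^{ns}5^nc_0\,t|B| .
\]
On the other hand,
\[
 t|B|=d(x)^n\int_B\Phi\,dy\le2^n\int_{B\cap\{\tilde\Phi>\theta t\}}\tilde\Phi\,dy+\tfrac12\,t|B| .
\]
We absorb the last term and sum over the disjoint balls provided by Vitali's lemma. With $c_1=2^{ns+n+1}5^nc_0$ this gives
\begin{equation}\label{level}
 \int_{\{\tilde f>t\}}\tilde f\min\{\tilde f/t,T\}^{s-1}dx\le c_1\bigl(H_f(\theta t)+H_g(\theta t)\bigr)\qquad(t>t_0).
\end{equation}

\noindent{\bf Integration.}
For every $t>0$, the left hand side of \eqref{level} is at most $T^{s-1}\int_Q\tilde f$, and by Fubini's theorem it equals
\[
 H_f(t)+(s-1)\int_1^T\tau^{s-2}H_f(\tau t)\,d\tau .
\]
The function
\[
 I(k):=(q-1)\int_0^kt^{q-2}H_f(t)\,dt=\int_Q\tilde f\min\{\tilde f,k\}^{q-1}dx
\]
is finite and non decreasing in $k>0$. We multiply the left hand side of \eqref{level} by $(q-1)t^{q-2}$ and integrate over $(0,k)$, using \eqref{level} for $t>t_0$ and the trivial bound for $t\le t_0$. Since $I(\theta k)\le I(k)\le I(\tau k)$ for $\tau\ge1$, we obtain
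\begin{equation}\label{absorb}
 (s-1)\int_1^T\tau^{s-q-1}d\tau\cdot I(k)\le c_1\theta^{1-q}\Bigl(I(k)+\int_Q\tilde g^q\,dx\Bigr)+T^{s-1}t_0^{q-1}\int_Q\tilde f\,dx .
\end{equation}
Let $c_2=c_1\theta^{-s}$ and $\delta=\min\{1,\frac{s-1}{c_2+1}\}$. If $q<s+\delta$, then $c_1\theta^{1-q}\le c_2$ and
\[
 (s-1)\int_1^\infty\tau^{s-q-1}d\tau>\frac{s-1}\delta\ge c_2+1 .
\]
We can therefore fix $T$ so that the coefficient of $I(k)$ on the left of \eqref{absorb} is at least $c_2+1$. Subtracting $c_2I(k)$ and letting $k\to\infty$, we find
\[
 \int_Q\tilde f^q\,dx\le c_2\int_Q\tilde g^q\,dx+T^{s-1}t_0^{q-1}\int_Q\tilde f\,dx .
\]
As $d\le2R$ on $Q$ and $d\ge R$ on $Q_R$, this yields $\fint_{Q_R}f^q\le c\fint_Qg^q+c(\fint_Q\Phi)^q$, and \eqref{gehring-est} follows.
\end{proof}

\section{Some technicalities}

For $0<h\le\frac14$ define the even kernel
\[
 \rho(y)=\frac{|y|^{1-n}}{n|B_1|\,h}\quad\text{if }0<|y|<h,\qquad\rho(y)=0\quad\text{otherwise}.
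\]
It has integral one, and $\rho\ge(n|B_h|)^{-1}$ almost everywhere on $B_h$. For $w\in L^1(B_2)$, extended by zero, we put
\[
 Jw=\rho*w,\qquad J^\sharp w(x)=\int\rho(x-y)\,|w(x)-w(y)|\,dy .
\]
We choose this kernel because it is reproduced by Taylor's formula.

\begin{lemma}\label{average}
{\rm(i)} If $w\in W^{1,1}(B_2;\bR^k)$, then almost everywhere in $B_{3/2}$
\[
 |w-Jw|\le h\,J^\sharp(Dw),\qquad J^\sharp w\le h\,J|Dw| .
\]
{\rm(ii)} If $1<p_1\le p_2\le p_1+\frac1{2n}$ and $0\le E\in L^{p_1}(B_2)$, then $JE\in L^{p_2}(B_2)$ and
\[
 \int_{B_2}E^{p_2-1}JE\,dx\le c(n)\,h^{-n(p_2-p_1)}\|E\|_{L^{p_1}(B_2)}^{p_2}.
\]
\end{lemma}

\begin{proof}
(i) In polar coordinates, $Jw(x)=\fint_{\partial B_1}\fint_0^hw(x+te)\,dt\,de$. For smooth $w$, $|e|=1$ and $0<t<h$ we have
\begin{align*}
 |w(x+te)-w(x)-tDw(x)e|&\le\int_0^h|Dw(x+\tau e)-Dw(x)|\,d\tau,\\
 |w(x+te)-w(x)|&\le\int_0^h|Dw(x+\tau e)|\,d\tau .
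\end{align*}
Averaging over $t$ and $e$ gives both claims, because $Dw(x)e$ has mean zero. The general case follows by approximation, since $J$ and $J^\sharp$ are continuous on $L^1$.

(ii) Put $\kappa=p_2-p_1$, $\frac1\tau=1-\frac\kappa{p_1}$ and $p_3=\frac{p_1}{1-\kappa}\ge p_2$. Since $\tau\le\frac{2n}{2n-1}<\frac n{n-1}$, scaling shows that $\|\rho\|_{L^\tau}\le c(n)h^{-n\kappa/p_1}\le c(n)h^{-n\kappa}$. Young's inequality gives $\|JE\|_{L^{p_3}}\le c(n)h^{-n\kappa}\|E\|_{L^{p_1}}$. The exponent conjugate to $p_3$ is $\frac{p_1}{p_2-1}$, so H\"older's inequality finishes the proof.
\end{proof}

Ellipticity enters only through the usual monotonicity inequality.

\begin{lemma}\label{monotone}
If \eqref{ell} holds, $|b|\le|a|$ and $a\ne0$, then
\[
 \langle A(x,a)-A(x,b),a-b\rangle\ge2^{-\gamma_2-2}\,\nu\,|a|_\mu^{p(x)-2}|a-b|^2 .
\]
\end{lemma}

\begin{proof}
Let $z_t=a+t(b-a)$, which vanishes for at most one $t$. By \eqref{ell}, the continuous function $t\mapsto\langle A(x,z_t),b-a\rangle$ is non decreasing on $[0,1]$. On $[0,\frac14]$ we have $|a|/2\le|z_t|\le|a|$, so its derivative there is at least $2^{-\gamma_2}\nu|a|_\mu^{p(x)-2}|a-b|^2$.
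\end{proof}

\section{Proof of the main theorem}

Let $s=\frac n{n-2}$ if $n\ge3$, and $s=q$ if $n=2$. For a parameter $h\in(0,\frac14]$, to be fixed in Section \ref{sec:choice}, put
\begin{equation}\label{fg}
 f=|D^mu|_\mu^{p(\cdot)},\qquad g=(1+\Theta|F|)^{p(\cdot)},\qquad\Theta=(\nu h^2)^{-1/(\gamma_1-1)}\ge1 .
\end{equation}

\subsection{A truncated reverse H\"older inequality}

All the information we need about the system is contained in the next lemma.

\begin{lemma}\label{local}
There is $c_0\equiv c_0(n,m,\gamma_1,\gamma_2,L/\nu,s)\ge1$, independent of $h$, such that the following holds. Let $B_{2r}\Subset\Omega$ and $\lambda=\fint_{B_{2r}}\max\{f,g\}\,dx$. If
\begin{equation}\label{small}
 4n\,\omega(4r)\log(\lambda/h)\le h^2,
\end{equation}
then
\begin{equation}\label{local-est}
 \fint_{B_r}f\,\min\bigl\{(f/\lambda)^{s-1},h^{-2}\bigr\}\,dx\le c_0\lambda .
\end{equation}
\end{lemma}

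\begin{proof}
In this proof all constants depend only on $n,m,\gamma_1,\gamma_2,L/\nu$ and $s$.

\subsubsection{Normalization}
Let $x_0$ be the centre of the ball. We replace $A$ by $(A-A(x_0,0))/\nu$ and $u$ by $r^{-m}u(x_0+r\,\cdot)$, and change the variable $x$ accordingly in $A$, $p$ and $F$. The ball becomes $B_2=B_2(0)$, the number $\lambda$ is unchanged, and $A(0,0)=0$. The structure conditions hold with $1$, $L/\nu$ and $\omega_0:=\omega(4r)$ in place of $\nu$, $L$ and $\omega(|x-y|)$. Subtracting a polynomial of degree less than $m$, we may assume that $D^ju$ has mean zero on $B_2$ for $j<m$. We write
\[
 U=D^mu,\qquad\sigma=A(\cdot,U),\qquad G=\nu^{-1}|F|^{p(\cdot)-2}F,\qquad v=\sqrt f .
\]
Constant fields do not contribute to \eqref{system}, so the system reads $\int\langle\sigma,D^m\phi\rangle=\int\langle G,D^m\phi\rangle$. By the choice of $\Theta$,
\begin{equation}\label{G}
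 |G|\le h^2(\Theta|F|)^{p(\cdot)-1}.
\end{equation}

\subsubsection{The error term}
Set
\[
 \beta=\frac1{4n\log(\lambda/h)},\qquad p_1=\inf_{B_2}p,\qquad p_2=p_1+2\beta,\qquad E=1+\Theta|F|+\sum_{j=0}^m|D^ju| .
\]
Since $\lambda\ge1$, we have $\beta\le\frac1{4n}$. Condition \eqref{small} says that $\omega_0\le h^2\beta$; in particular $p_1\le p(\cdot)\le p_2-\beta$ on $B_2$. Poincar\'e's inequality gives $\int_{B_2}E^{p_1}dx\le c\lambda$. Hence, by Lemma \ref{average}(ii), $JE\in L^{p_2}(B_2)$ and
\begin{equation}\label{EJE}
 \int_{B_2}E^{p_2-1}JE\,dx\le c\,h^{-2n\beta}\lambda^{1+2\beta}\le c\,(\lambda/h)^{2n\beta}\lambda=c\,e^{1/2}\lambda .
\end{equation}
On $B_2\times B_2$ consider the symmetric measure $d\Pi=\rho(x-y)\,dx\,dy$ and the function
\[
 \cR(x,y)=E(x)^{p_2-1}E(y)+E(y)^{p_2-1}E(x)+f(x)+f(y).
\]
This function will dominate the errors, and by \eqref{EJE}
\begin{equation}\label{R}
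 \int\cR\,d\Pi\le c\lambda .
\end{equation}

Next let $p_1\le\alpha\le p_2-\beta$. For $0<t\le1$ we have $t^{\alpha-1}|\log t|\le c(\gamma_1)$, and for $t>1$ we have $\log t\le t^\beta/\beta$. Therefore
\[
 \omega_0\,t^{\alpha-1}|\log t|\le ch^2\max\{1,t\}^{p_2-1}\qquad(t>0).
\]
We use this with $t=|z|_\mu\le1+|z|$. From \eqref{cont}, and from the mean value theorem for $\alpha\mapsto t^\alpha$, we get for $x,y\in B_2$
\begin{align}
 |A(x,z)-A(y,z)|&\le ch^2(1+|z|)^{p_2-1},\label{oscA}\\
 \bigl||z|_\mu^{p(x)}-|z|_\mu^{p(y)}\bigr|&\le ch^2(1+|z|)^{p_2}.\label{oscp}
\end{align}
By continuity both bounds also hold at $z=0$. In particular $|A(x,0)|\le ch^2$, and \eqref{growth} gives
\begin{equation}\label{sizeA}
 |A(x,z)|\le c|z|_\mu^{p(x)-1}+ch^2 .
\end{equation}

\subsubsection{Testing the system}
Fix $\eta\in C_c^\infty(B_{3/2})$, depending only on $n$, with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Let
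\[
 \phi=\eta^2(u-Ju).
\]
On $B_{3/2}$ the operator $J$ commutes with derivatives, and Lemma \ref{average}(i) yields
\[
 |D^{m-1}(u-Ju)|\le ch\,J^\sharp U,\qquad|D^j(u-Ju)|\le ch^2JE\quad(0\le j\le m-2).
\]
Since $|D(\eta^2)|\le c\eta$, Leibniz' rule gives
\begin{equation}\label{leibniz}
 |D^m\phi-\eta^2(U-JU)|\le ch\,\eta\,J^\sharp U+ch^2JE .
\end{equation}
It follows that $|D^m\phi|\le c(|U|+JE)$. As $JE\in L^{p_2}(B_2)$, the function $\phi$ is admissible.

By \eqref{G} and \eqref{sizeA} we have
\[
 |G||U|\le h^2\max\{f,g\},\qquad|G|\le h^2E^{p_2-1},\qquad|\sigma|\le cE^{p_2-1}.
\]
Thus \eqref{EJE} bounds both $\int|G||D^m\phi|$ and $h^2\int|\sigma|JE$ by $ch^2\lambda$. The system and \eqref{leibniz} now imply
\begin{equation}\label{tested}
 \int\eta(x)^2\langle\sigma(x),U(x)-U(y)\rangle\,d\Pi\le ch\int\eta(x)|\sigma(x)||U(x)-U(y)|\,d\Pi+ch^2\lambda .
\end{equation}
These integrals converge absolutely, because $|\sigma(x)|(|U(x)|+|U(y)|)\le c\cR(x,y)$.

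Let $\psi(x,y)=\max\{\eta(x),\eta(y)\}$. For $|x-y|<h$ we have $0\le\psi^2-\eta(x)^2\le ch\psi$. After enlarging $c$, we may therefore replace $\eta(x)$ by $\psi$ on both sides of \eqref{tested}. We then interchange $x$ and $y$ and add the two inequalities. The result is
\begin{equation}\label{Gamma}
 \int\Gamma\,d\Pi\le ch^2\lambda,
\end{equation}
where, with a fixed constant $c_3$,
\[
 \Gamma=\psi^2\langle\sigma(x)-\sigma(y),U(x)-U(y)\rangle-c_3h\psi\bigl(|\sigma(x)|+|\sigma(y)|\bigr)|U(x)-U(y)| .
\]

\subsubsection{A pointwise estimate}
We claim that
\begin{equation}\label{pointwise}
 \Gamma\ge c^{-1}\psi^2|v(x)-v(y)|^2-ch^2\cR .
\end{equation}
Write $a=U(x)$ and $b=U(y)$. Both sides are symmetric in $x$ and $y$, so we may assume $|b|\le|a|$. Put $\Delta=|a|_\mu^{p(x)/2-1}|a-b|$, with $\Delta=0$ if $a=0$. By \eqref{oscA} and $|a-b|\le2E(x)$,
\[
 |\sigma(y)-A(x,b)|\,|a-b|\le ch^2E(y)^{p_2-1}E(x)\le ch^2\cR .
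\]
Hence Lemma \ref{monotone} and \eqref{sizeA}, both used at the point $x$, give
\begin{align*}
 \langle\sigma(x)-\sigma(y),a-b\rangle&\ge c^{-1}\Delta^2-ch^2\cR,\\
 \bigl(|\sigma(x)|+|\sigma(y)|\bigr)|a-b|&\le c\,v(x)\Delta+ch^2\cR .
\end{align*}
Since $v(x)^2\le\cR$, Cauchy's inequality shows that
\begin{equation}\label{GammaDelta}
 \Gamma\ge c^{-1}\psi^2\Delta^2-c\,\psi\Delta\cdot hv(x)-ch^2\cR\ge\tilde c^{\,-1}\psi^2\Delta^2-\tilde ch^2\cR .
\end{equation}
It remains to compare $\Delta$ with $|v(x)-v(y)|$. The inequality $1-t^\kappa\le\max\{1,\kappa\}(1-t)$, valid for $t\in[0,1]$ and $\kappa>0$, gives
\[
 0\le v(x)-|b|_\mu^{p(x)/2}\le c\Delta .
\]
Moreover, by \eqref{oscp} and $|b|\le|a|$,
\[
 \bigl||b|_\mu^{p(x)/2}-v(y)\bigr|^2\le\bigl||b|_\mu^{p(x)}-|b|_\mu^{p(y)}\bigr|\le ch^2(1+|b|)^{p_2-1}(1+|a|)\le ch^2\cR .
\]
Thus $|v(x)-v(y)|^2\le c\Delta^2+ch^2\cR$, and \eqref{pointwise} follows from \eqref{GammaDelta}.

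\subsubsection{Application of Sobolev's inequality}
Combining \eqref{R}, \eqref{Gamma} and \eqref{pointwise}, we get $\int\psi^2|v(x)-v(y)|^2d\Pi\le ch^2\lambda$. Since $\psi=1$ for $x\in B_1$ and $\rho\ge(n|B_h|)^{-1}$ on $B_h$, this implies
\begin{equation}\label{nikolskii}
 \int_{B_1}\fint_{B_h(x)}|v(x)-v(y)|^2\,dy\,dx\le ch^2\lambda .
\end{equation}
Let $v_h=\chi_h*v$, where $\chi_h\ge0$ is a standard mollifier supported in $B_h$. As $\int\chi_h=1$ and $\int D\chi_h=0$, we have on $B_1$
\[
 |v(x)-v_h(x)|+h|Dv_h(x)|\le c\fint_{B_h(x)}|v(x)-v(y)|\,dy .
\]
By \eqref{nikolskii}, the bound $\int_{B_2}v^2\le c\lambda$ and Sobolev's inequality,
\[
 \int_{B_1}|v-v_h|^2\,dx\le ch^2\lambda,\qquad\int_{B_1}v_h^{2s}\,dx\le c\|v_h\|_{W^{1,2}(B_1)}^{2s}\le c\lambda^s .
\]
At each point either $v\le2v_h$ or $v\le2|v-v_h|$. Consequently
\[
 f\min\bigl\{(f/\lambda)^{s-1},h^{-2}\bigr\}\le4^s\lambda^{1-s}v_h^{2s}+4h^{-2}|v-v_h|^2 ,
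\]
and integration over $B_1$ proves \eqref{local-est}.
\end{proof}

\subsection{Choice of constants and radii}\label{sec:choice}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c_0$ from Lemma \ref{local}, and then $\delta=\delta(n,s,c_0)$ from Lemma \ref{gehring}. For $n\ge3$, this $\delta$ depends only on $n,m,\gamma_1,\gamma_2$ and $L/\nu$. For $n=2$ its value plays no role, since $s=q$. In both cases \eqref{range} gives $1<q<s+\delta$. Take $T$ from Lemma \ref{gehring} and put
\[
 h=\min\bigl\{\tfrac14,T^{(1-s)/2}\bigr\}.
\]
This fixes $\Theta$ in \eqref{fg} in terms of $n,m,\gamma_1,\gamma_2,\nu,L$ and $q$.

Let $Q_{2R}$ be as in the theorem, with $R\le R_0\le1$. Every ball $B_{2r}\Subset Q_{2R}$ has $r\le R_0$ and
\[
 1\le\lambda=\fint_{B_{2r}}\max\{f,g\}\,dx\le C_Mr^{-n},\qquad C_M=c(n,\gamma_2)\,\Theta^{\gamma_2}(1+M).
\]
By \eqref{log} we can choose $R_0$, with the stated dependencies, so that
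\[
 4n\,\omega(4r)\log\frac{C_M}{h\,r^n}\le h^2\qquad\text{for all }0<r\le R_0 .
\]
Then \eqref{small} holds on all these balls. Since $T^{s-1}\le h^{-2}$, inequality \eqref{local-est} implies \eqref{RH}, and Lemma \ref{gehring} gives \eqref{gehring-est}. Finally,
\[
 |D^mu|^{p(\cdot)}\le f\le c\bigl(1+|D^mu|^{p(\cdot)}\bigr),\qquad g\le c\,\Theta^{\gamma_2}\bigl(1+|F|^{p(\cdot)}\bigr),
\]
so \eqref{gehring-est} yields \eqref{estimate}. Every point of $\Omega$ is the centre of a cube to which \eqref{estimate} applies with $M=1$. Hence $|D^mu|^{p(\cdot)}\in L^q_{loc}(\Omega)$.
\end{proof}

\end{document}
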